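\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak m}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Cram\'er-Rao Bounds for Polynomial Signals: Exact Formulas for AR(1) Drift and the Second-Order Term for Arbitrary Stationary Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kar, Varshney and Palaniswami gave two-term, large-sample approximations of the Cram\'er-Rao bound (CRB) for a polynomial signal observed in white noise and AR(1) sensor drift. We remove first the approximation and then the AR(1) hypothesis. For their model, we obtain the exact CRB in closed form, for every coefficient, degree, sample size, drift strength and calibration time, and for all $0\le\rho\le1$. For an arbitrary stationary Gaussian error, we give a necessary and sufficient condition for the CRB to have a two-term expansion, and we find all the expansions that occur. They depend on an equivalent noise level, a delay, and a third constant that is zero for AR(1) drift but can be positive for a continuous spectral density. The earlier formula holds exactly when this constant vanishes. The expansion is extended to calibrated sensors, to drift with stationary increments, and to networks.
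\end{abstract}

\section{Introduction}
\subsection{Drift and estimation accuracy}
The baseline of a sensor moves between calibrations. The resulting errors are correlated, so additional samples help less than they would in white noise. Kar, Varshney and Palaniswami \cite{KVP} quantified this loss for a polynomial signal, taking the drift to be an AR(1) process with parameter $\rho$. Their main results (Propositions 3 and 4 of \cite{KVP}) give the first two terms of the CRB as the sample size $N$ grows, for $\rho<1$ and for $\rho=1$.

\subsection{Two open questions}
Those approximations are not uniform in the drift parameters, and for a given $N$ they can be wrong by an arbitrarily large factor (Remark 3.2). It is therefore natural to ask for the exact bound. Moreover, the AR(1) model is chosen largely for convenience. One would like to know for which drifts the same two-term formula holds, and what replaces it for the others.

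\subsection{Related work}
The leading term for stationary errors with a positive continuous spectral density is classical \cite{GR}. For a constant signal, the CRB is a Christoffel function \cite{GS}, and \cite{Gin} surveys its asymptotics. The leading term under weak local assumptions is due to M\'at\'e, Nevai and Totik \cite{MNT}, and Bessonov \cite{Bes} bounded the remainder. Eichinger, Luki\'c and Woracek \cite{ELW} gave necessary and sufficient conditions for leading-order scaling limits of Christoffel--Darboux kernels. Our characterization concerns the next term. For the circular Jacobi weight, Forrester, Li and Trinh \cite{FLT} showed that the $1/N$ correction to the kernel amounts to a shift of $N$, which is the role played by the delay below.

At finite $N$, a single regressor in purely autoregressive noise was treated in \cite{And}, \cite{Fis}, and inverses of stationary ARMA covariance matrices were given in \cite{Gal}. Linear trends with a root near unity were studied asymptotically in \cite{CW}. Our proofs borrow the banding transformation for ARMA likelihoods \cite{Ans}, the symmetric form of the Szeg\H{o} recursion (see \cite{DG}, \cite{ELW}), and the Beveridge--Nelson decomposition \cite{BN}.

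\emph{Our contributions are the exact CRB on the whole parameter range of \cite{KVP}, and a complete description of the two-term expansions of the CRB under stationary errors.} Section II fixes the model. Section III gives the exact bounds, Section IV treats general drift, and Section V treats networks. The proofs are in the appendices.

\section{Problem Formulation}
A sensor records $z_n=x(n)+\epsilon_n$ for $n=1,\ldots,N$. We assume the following. \emph{1) Polynomial signal:} $x(t)=\sum_{p=0}^P\beta_pt^p$, with $P$ known and $N\ge P+1$. \emph{2) Gaussian error:} the error has mean zero and a known nonsingular covariance matrix $\bo\Sigma_N$. In asymptotic statements, $P$ and the error process are fixed.

\subsection{AR(1) drift and calibration}
In the model of \cite{KVP}, $\epsilon_n=d_n+w_n$, where
\[
w_n\sim\mathcal N(0,\sigma^2),\qquad d_{n+1}-\rho d_n\sim\mathcal N(0,\gamma\sigma^2),\qquad d_1\sim\mathcal N(0,\gamma\sigma^2S)
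\]
are all independent, $\gamma>0$ and $0\le\rho\le1$. Calibration $\tau$ steps before the first sample gives $S=1+\rho^2+\cdots+\rho^{2\tau-2}$. The value $\tau=\infty$ is allowed when $\rho<1$.

\subsection{Fisher information and Cram\'er-Rao bound}
For functions $x_1,x_2$ with sample vectors $\bo x_1,\bo x_2$, put $J_N(x_1,x_2)=\bo x_1'\bo\Sigma_N^{-1}\bo x_2$ and $J_N(x)=J_N(x,x)$. The Fisher information matrix (FIM) is $\bo J=[J_N(t^k,t^l)]_{0\le k,l\le P}$. The CRB for $\beta_p$ is $V_{p,p}=[\bo J^{-1}]_{p,p}$, and the maximum-likelihood estimator attains it.

Let $\bo H=[1/(k+l+1)]$ be the Hilbert matrix, $\bo e=(1,\ldots,1)'$, $\bo f=(1,0,\ldots,0)'$, $\bo E=\operatorname{diag}(1,N,\ldots,N^P)$, and
\[
K_{P,p}=\left[(P+p+1)\binom{P+p}{p}\binom Pp\right]^2,\qquad L_{P,p}=\left[\frac{P+1}{p+1}\right]^2 .
\]
We use the known identities (\cite{PP}, \cite[Lemma 1]{KVP})
\begin{equation}
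[\bo H^{-1}]_{p,p}=\frac{K_{P,p}}{2p+1},\qquad [\bo H^{-1}\bo e]_p^2=K_{P,p},\qquad [\bo H^{-1}\bo f]_p^2=K_{P,p}L_{P,p}. \label{hilb}
\end{equation}
For $\rho<1$, the approximation of \cite{KVP} has the form
\begin{equation}
V_{p,p}=\frac{K_{P,p}}{N^{2p+1}\xi_0}\left[\frac1{2p+1}-\frac{\xi_1+\xi_2L_{P,p}}{N\xi_0}+o\Big(\frac1N\Big)\right], \label{kvp}
\end{equation}
where $\xi_0>0$, $\xi_1$ and $\xi_2$ do not depend on $P$ or $p$.

\section{Main Result: Exact Bounds for a Single Sensor}
\subsection{Exact Fisher information}
Let $\kappa>1$ be the larger root of $\kappa^2-(1+\rho^2+\gamma)\kappa+\rho^2=0$, and define
\[
y=\frac\rho\kappa\in[0,1),\qquad \theta=\frac{1+\gamma S}{\kappa}-1,\qquad \Gamma=\frac{1-y^{2N}}{1-y^2}.
\]
The constant $y$ is the same as in \cite{KVP}. We take $0^0=1$.

\begin{prop}\label{p:fim}
Given a polynomial $x$, let $v$ be the unique polynomial with
\begin{equation}
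v(t+1)-yv(t)=x(t+1)-\rho x(t). \label{filter}
\end{equation}
Put $c=x(1)-v(1)$ and $G=\sum_{n=1}^Ny^{n-1}v(n)$. Then $1+\theta\Gamma>0$ and
\begin{equation}
\sigma^2\kappa\,J_N(x)=\sum_{n=1}^Nv(n)^2+\frac{\Gamma c^2+2cG-\theta G^2}{1+\theta\Gamma}. \label{fim}
\end{equation}
\end{prop}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

To invert this form, we expand $v$ in discrete Chebyshev polynomials. For $0\le j\le k<N$, set
\[
\pi_j(t)=\prod_{i=1}^j\Big(1-\frac ti\Big),\qquad q_{kj}=\frac{\binom kj\binom{k+j}j}{\binom{N-1}j},\qquad Q_k=\sum_{j=0}^kq_{kj}\pi_j,\qquad \Phi_k(u)=\sum_{j=0}^kq_{kj}u^j .
\]
The $Q_k$ are orthogonal on $\{1,\ldots,N\}$, satisfy $Q_k(N+1-t)=(-1)^kQ_k(t)$, and have squared norms \cite[Sec.~2.8]{Sz}
\[
\nu_k=\frac{(N+k)!\,(N-k-1)!}{(2k+1)\,[(N-1)!]^2}.
\]
We also need the numbers
\begin{equation}
G_k=\frac1{1-y}\left[\Phi_k\Big(\frac{-y}{1-y}\Big)-(-1)^ky^N\Phi_k\Big(\frac1{1-y}\Big)\right]. \label{Gk}
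\end{equation}

\subsection{Exact bounds for $\rho<1$}
\begin{prop}\label{p:stat}
Let $\rho<1$ and $0\le p\le P<N$. For $0\le k\le P$, let $\ell_k$ be the coefficient of $t^p$ in
\[
X_k(t)=Q_k(t)+(\rho-y)\sum_{j=0}^kq_{kj}\sum_{i=0}^j\frac{\pi_i(t)}{(1-\rho)^{j-i+1}},
\]
and let $c_k=\frac{\rho-y}{1-\rho}\Phi_k\big(\frac1{1-\rho}\big)$. Write $[u,v]=\sum_{k=0}^Pu_kv_k/\nu_k$ and
\[
\mathcal A=\theta+[c,c],\qquad \mathcal B=1+[c,G],\qquad \Delta=\Gamma-[G,G].
\]
Then $\mathcal A\Delta+\mathcal B^2>0$ and
\begin{equation}
V_{p,p}=\sigma^2\kappa\left\{[\ell,\ell]+\frac{\mathcal A[\ell,G]^2-2\mathcal B[\ell,G][\ell,c]-\Delta[\ell,c]^2}{\mathcal A\Delta+\mathcal B^2}\right\}. \label{exact}
\end{equation}
\end{prop}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

\emph{Remark 2.1: Closed form:} Equation \eqref{exact} contains no matrix inverse, and its number of terms depends only on $P$. For fixed drift parameters, the CRB is a rational function of $N$ and $y^N$. The calibration time enters only through $\theta$.

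\emph{Remark 2.2: Constant signal:} For $P=0$ we have $c_0=(\rho-y)/(1-\rho)$ and $G_0=(1-y^N)/(1-y)$, and \eqref{fim} gives
\[
V_{0,0}=\sigma^2\left[1+\frac\gamma{(1-\rho)^2}\right]\left[N+\frac{\Gamma c_0^2+2c_0G_0-\theta G_0^2}{1+\theta\Gamma}\right]^{-1}.
\]

\subsection{Exact bounds for $\rho=1$}
\begin{prop}\label{p:rw}
Let $\rho=1$ and $0\le p\le P<N$. For $0\le k\le P-1$, let $\ell_k$ be the coefficient of $t^p$ in
\[
X_k(t)=Q_k(t)-(1-y)\sum_{j=0}^kq_{kj}\pi_{j+1}(t).
\]
Write $[u,v]=\sum_{k=0}^{P-1}u_kv_k/\nu_k$. Then $\Gamma>[G,G]$ and
\begin{equation}
V_{p,p}=\sigma^2\kappa\left\{[\ell,\ell]+\frac{(1_{p=0}-[\ell,G])^2}{\Gamma-[G,G]}+\theta\,1_{p=0}\right\}. \label{exact1}
\end{equation}
\end{prop}
\begin{IEEEproof}See Appendix A.\end{IEEEproof}

\emph{Remark 3.1: Calibration time:} Here $\kappa\theta=1+\gamma\tau-\kappa$. Each additional step since calibration thus adds exactly $\gamma\sigma^2$ to $V_{0,0}$ and leaves the other bounds unchanged.

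\emph{Remark 3.2: Slope of a line:} Write $y=e^{-2\omega}$. For $P=p=1$, \eqref{exact1} reduces to
\[
V_{1,1}=\frac{\gamma\sigma^2}{N-\tanh(N\omega)/\tanh\omega}.
\]
The two-term approximation is $\gamma\sigma^2(N+\coth\omega)/N^2$. At $N=100$ and $\gamma=10^{-4}$ it gives $3.0\times10^{-6}\sigma^2$, whereas the CRB is $1.32\times10^{-5}\sigma^2$. As $\gamma\to0$ with $N$ fixed, the approximation tends to zero and the CRB tends to $12\sigma^2/(N^3-N)$.

\section{Arbitrary Drift}
\subsection{Characterization of the second-order term}
Now let $\epsilon_n$ be any stationary Gaussian process with nonsingular covariance matrices. It need not have a spectral density or a white component. Let $\alpha_n\in(-1,1)$ be its partial autocorrelation (reflection coefficient) at lag $n$, and put
\[
h_n=\frac1{\Var\epsilon_1}\prod_{j=1}^n\frac{1-\alpha_j}{1+\alpha_j},\qquad n\ge0.
\]
With the harmonic numbers $\chi_k=\sum_{j=1}^k1/j$, define the matrix $\bo\Omega$ and the constants $M_{P,p}$ by
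\[
\Omega_{0,0}=0,\qquad \Omega_{k,l}=\frac{k\chi_k+l\chi_l-1}{2(k+l)}\quad(k+l>0),\qquad M_{P,p}=\frac{[\bo H^{-1}\bo\Omega\bo H^{-1}]_{p,p}}{K_{P,p}} .
\]

\begin{prop}\label{p:iff}
The following statements are equivalent.
\begin{itemize}
\item[(i)] For each $P\ge p\ge0$, there are constants $k_0>0$ and $k_1$ such that $N^{2p+1}V_{p,p}=k_0+k_1/N+o(1/N)$.
\item[(ii)] Such an expansion holds in the two cases $P=p=0$ and $P=p=1$.
\item[(iii)] There are $a>0$, $\delta\in\mathbb R$ and $\lambda\ge0$ such that
\begin{equation}
\lim_{N\to\infty}\sum_{n<N}(ah_n-1)=2\delta,\qquad \lim_{N\to\infty}\frac1{N^2}\sum_{n<N}n^2(ah_n-1)^2=\lambda . \label{cond}
\end{equation}
\end{itemize}
When they hold, we have for every $P\ge p\ge 0$, with $\delta_\pm=\delta\pm\frac12$,
\begin{align}
\bo J&=\frac Na\,\bo E\left[\bo H+\frac{\delta_+\bo e\bo e'+\delta_-\bo f\bo f'+\lambda\bo\Omega}N+o\Big(\frac1N\Big)\right]\bo E, \label{Jgen}\\
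V_{p,p}&=\frac{aK_{P,p}}{N^{2p+1}}\left[\frac1{2p+1}-\frac{\delta_++\delta_-L_{P,p}+\lambda M_{P,p}}N+o\Big(\frac1N\Big)\right]. \label{Vgen}
\end{align}
In particular, \eqref{kvp} holds for all $P,p$ with some $\xi_0,\xi_1,\xi_2$ if and only if \eqref{cond} holds with $\lambda=0$.
\end{prop}
\begin{IEEEproof}See Appendix B.\end{IEEEproof}

\emph{Remark 4.1: Equivalent observation window:} For $x(t)=\sum_kq_k(t/N)^k$ with $\bo q$ bounded, \eqref{Jgen} says that
\begin{equation}
aJ_N(x)=\int_{1/2-\delta}^{N+1/2+\delta}x(t)^2\ud t+\lambda\,\bo q'\bo\Omega\bo q+o(1). \label{window}
\end{equation}
When $\lambda=0$, the sensor therefore acts like one with white noise of variance $a$ whose observation window is extended by $\delta$ at each end.

\subsection{The constants in terms of the spectrum}
Write $\Cov(\epsilon_n,\epsilon_{n+k})=r_k=\int z^k\ud\mu$ on the unit circle. Let $\mathrm d\mu=F\dm+\mathrm d\mu_s$, where $\mathfrak m$ is normalized arc length and $\mu_s$ is singular.

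\begin{prop}\label{p:spec}
(a) Suppose that, for some $a>0$,
\begin{equation}
\int\frac{|F-a|+|\log(F/a)|}{|1-z|^2}\dm+\int\frac{\mathrm d\mu_s}{|1-z|^2}<\infty . \label{dini}
\end{equation}
Then \eqref{cond} holds with this $a$, with $\lambda=0$, and with
\begin{equation}
\delta=\int\frac{\log(a/F)}{|1-z|^2}\dm . \label{delay}
\end{equation}
(b) For every $\lambda>0$, some process with a continuous, strictly positive spectral density satisfies \eqref{cond} with that $\lambda$.
\end{prop}
\begin{IEEEproof}See Appendix C.\end{IEEEproof}

\emph{Remark 5.1: Scope:} Away from zero frequency, \eqref{dini} requires only that $\log F$ be integrable. Spectral lines, unbounded peaks and zeros are allowed. The constant \eqref{delay} is the zero-frequency group delay of the minimum-phase spectral factor.

\emph{Remark 5.2: The third constant is needed:} A process as in (b) is the sum of white noise and a stationary drift with a continuous spectral density. Its CRB has a two-term expansion, but not one of the form \eqref{kvp}.

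\subsection{Calibration and non-stationary drift}
Let $\bo\xi$ be a centered random vector, jointly Gaussian with the stationary process $\epsilon_n$, and let $\bo\epsilon=(\epsilon_1,\ldots,\epsilon_N)'$. Put
\[
\bo b_N(x)=\Cov(\bo\xi,\bo\epsilon)\bo\Sigma_N^{-1}\bo x,\qquad \bo C_N=\Cov(\bo\xi\mid\bo\epsilon).
\]
We call $\bo\xi$ \emph{admissible} if $\bo b_N(1)$ has a limit $\bo b$ and the decreasing sequence $\bo C_N$ has a nonsingular limit $\bo C$.

\begin{prop}\label{p:cal}
Assume that $\epsilon_n$ satisfies \eqref{cond}.

(a) Let the sensor error be $\epsilon_n$ conditioned on $\bo\xi=0$, where $\bo\xi$ is admissible. Then \eqref{Jgen} and \eqref{Vgen} hold with $\delta_+=\delta+\frac12$ and $\delta_-=\delta-\frac12+a\,\bo b'\bo C^{-1}\bo b$.

(b) Let the sensor error at time $n$ be $\xi+\epsilon_1+\cdots+\epsilon_{n-1}$, with $\xi$ scalar. Then, for $1\le p\le P$,
\[
V_{p,p}=\frac{aK_{P-1,p-1}}{p^2N^{2p-1}}\left[\frac1{2p-1}-\frac{\delta+(\delta-1)P^2/p^2+\lambda M_{P-1,p-1}}N+o\Big(\frac1N\Big)\right].
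\]
If $\xi$ is admissible, then also $V_{0,0}=C_{N-1}+a(1-b)^2P^2/N+o(1/N)$.

(c) Under \eqref{dini}, the limit $\bo b$ exists whenever $\sum_{n\ge1}\Cov(\bo\xi,\epsilon_n)$ converges.
\end{prop}
\begin{IEEEproof}See Appendix D.\end{IEEEproof}

\emph{Remark 6.1: AR(1) drift:} For $\rho<1$, the stationary error has $F=\sigma^2\kappa|1-yz|^2/|1-\rho z|^2$. Thus \eqref{dini} holds, with
\[
a=\sigma^2\left[1+\frac\gamma{(1-\rho)^2}\right],\qquad \delta=\frac\rho{1-\rho}-\frac y{1-y}.
\]
Calibration is case (a) with $\xi=d_{1-\tau}$, which is admissible by (c) and $C\ge\Var(\xi\mid d_1)>0$. For $\rho=1$, the increments have $F=\sigma^2\kappa|1-yz|^2$. Case (b) applies with $a=\gamma\sigma^2$, $\delta=-y/(1-y)$, $\xi=d_1+w_1$ and $C\ge\Var d_1>0$. Both two-term formulas of \cite{KVP} are therefore special cases.

\section{Multiple Sensors}
The FIMs of independent sensors add. With AR(1) drift, Proposition \ref{p:fim} gives each summand exactly, and only a matrix of order $P+1$ remains to be inverted. For identical sensors, one divides \eqref{exact} or \eqref{exact1} by their number.

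More generally, suppose that sensor $m$ satisfies \eqref{Jgen} with constants $a_m,\delta_{\pm,m},\lambda_m$. Adding these expansions shows that the network satisfies \eqref{Jgen} and \eqref{Vgen} with
\[
\frac1a=\sum_m\frac1{a_m},\qquad \delta_\pm=a\sum_m\frac{\delta_{\pm,m}}{a_m},\qquad \lambda=a\sum_m\frac{\lambda_m}{a_m}.
\]
Since $\lambda_m\ge0$, the network obeys \eqref{kvp} if and only if every one of these sensors does.

\section{Conclusion}
We found the exact CRB for a polynomial signal in white noise and AR(1) drift, with no restriction on the parameters. For arbitrary stationary errors, the existence of a second-order term is decided by the mean and the slope alone, and three constants then describe all degrees and coefficients. The necessary and sufficient condition is expressed through reflection coefficients. Our spectral condition is only shown to be sufficient, and an equivalent spectral condition remains to be found. Long-memory drift, for which the leading rate changes, and quantized observations are not treated here.

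\appendices
\section{Proofs of Propositions 1--3}
\subsection{Fisher information}
Let $\bo L_u$ be the $N\times N$ lower bidiagonal matrix with diagonal $1$ and subdiagonal $-u$. The covariance of $\sigma^{-1}\bo L_\rho\bo\epsilon$ is tridiagonal. Its off-diagonal entries are $-\rho$, its first diagonal entry is $1+\gamma S$, and its other diagonal entries are $1+\rho^2+\gamma$. Since $\kappa y=\rho$ and $\kappa(1+y^2)=1+\rho^2+\gamma$, this matrix is $\kappa\bo L_y\bo L_y'$ with $\kappa\theta$ added to the top-left entry. With $\bo W=\bo L_y^{-1}\bo L_\rho$ and $\bo g=(1,y,\ldots,y^{N-1})'$, we obtain
\begin{equation}
\bo W\bo\Sigma_N\bo W'=\sigma^2\kappa(\bo I+\theta\bo g\bo g'),\qquad \bo W\bo x=\bo v+c\bo g. \label{white}
\end{equation}
For the second identity, both sides satisfy the recursion \eqref{filter} and have first entry $x(1)$. The polynomial $v$ exists and is unique because $y\ne1$.

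As $\bo g'\bo g=\Gamma$, positive definiteness gives $1+\theta\Gamma>0$. By the Sherman--Morrison formula,
\[
\sigma^2\kappa J_N(x)=\|\bo v+c\bo g\|^2-\frac{\theta(G+c\Gamma)^2}{1+\theta\Gamma},
\]
which simplifies to \eqref{fim}.

We next show that $G_k=\sum_{n=1}^Ny^{n-1}Q_k(n)$. For $n\ge1$ and $i\ge0$ we have $\pi_j(n)=(-1)^j\binom{n-1}j$ and $\pi_j(-i)=\binom{i+j}j$. Hence
\[
\sum_{n\ge1}y^{n-1}\pi_j(n)=\frac{(-y)^j}{(1-y)^{j+1}},\qquad \sum_{i\ge0}y^i\pi_j(-i)=\frac1{(1-y)^{j+1}}.
\]
Summing over all $n\ge1$ and subtracting the terms $n>N$, by means of $Q_k(N+1+i)=(-1)^kQ_k(-i)$, gives \eqref{Gk}.

\subsection{Inversion for $\rho<1$}
Let $\partial x(t)=x(t)-x(t+1)$, so that $\partial\pi_j=\pi_{j-1}$ and $\partial\pi_0=0$. Equation \eqref{filter} reads $(1-y-\partial)v=(1-\rho-\partial)x$. Its solution is
\[
x=v+(\rho-y)\sum_{i\ge0}\frac{\partial^iv}{(1-\rho)^{i+1}}.
\]
Thus $v=Q_k$ corresponds to $x=X_k$. Since $\pi_i(1)=0$ for $i\ge1$, it also corresponds to $c=c_k$.

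Use the basis $X_k/\sqrt{\nu_k}$, and let $\hat{\bo c},\hat{\bo G},\hat{\bo\ell}$ have entries $c_k/\sqrt{\nu_k}$, $G_k/\sqrt{\nu_k}$, $\ell_k/\sqrt{\nu_k}$. By \eqref{fim}, $\sigma^2\kappa$ times the FIM in this basis is $\bo I+\bo U\bo\Lambda^{-1}\bo U'$, where
\[
\bo U=[\hat{\bo c},\hat{\bo G}],\qquad \bo\Lambda=\begin{bmatrix}\theta&1\\1&-\Gamma\end{bmatrix},\qquad \bo\Lambda+\bo U'\bo U=\begin{bmatrix}\mathcal A&\mathcal B\\ \mathcal B&-\Delta\end{bmatrix}.
\]
We have $0<\det(\bo I+\bo U\bo\Lambda^{-1}\bo U')=(\mathcal A\Delta+\mathcal B^2)/(1+\theta\Gamma)$. The Woodbury formula now gives
\[
V_{p,p}=\sigma^2\kappa\,\hat{\bo\ell}'\big[\bo I-\bo U(\bo\Lambda+\bo U'\bo U)^{-1}\bo U'\big]\hat{\bo\ell},
\]
which is \eqref{exact}.

\subsection{Inversion for $\rho=1$}
Now $x=X_k$ gives $(v,c)=(Q_k,0)$, and $x=1$ gives $(v,c)=(0,1)$. Use the basis formed by $X_k/\sqrt{\nu_k}$ for $k<P$, followed by $1$. By \eqref{white}, the transformed design matrix $\bo Z$ has columns $Q_k/\sqrt{\nu_k}$ and $\bo g$. It has full rank, because $\bo W$ is invertible and $N>P$. Hence $\Gamma>[G,G]$.

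Let $\bo u$ be the last unit vector, so that $\bo g=\bo Z\bo u$. From $(\bo I+\theta\bo g\bo g')\bo Z=\bo Z(\bo I+\theta\bo u\bo u'\bo Z'\bo Z)$, the inverse FIM equals
\[
\sigma^2\kappa\big[(\bo Z'\bo Z)^{-1}+\theta\bo u\bo u'\big],\qquad\text{where}\quad \bo Z'\bo Z=\begin{bmatrix}\bo I&\hat{\bo G}\\ \hat{\bo G}'&\Gamma\end{bmatrix}.
\]
The functional $\beta_p$ has coordinates $(\hat{\bo\ell},1_{p=0})$, and block inversion yields \eqref{exact1}.

\section{Proof of Proposition 4}
\subsection{Two exact identities}
Let $\varphi_n(z)=\sum_j\varphi_{n,j}z^j$ be the orthonormal polynomials of $\mu$. Their coefficients are real. With $\varphi_n^*(z)=z^n\varphi_n(1/z)$, the Szeg\H{o} recursion and the Christoffel--Darboux formula \cite[Secs.~1.5, 2.2]{Sim} state that
\begin{gather}
\varphi_n=\frac{z\varphi_{n-1}-\alpha_n\varphi_{n-1}^*}{\sqrt{1-\alpha_n^2}},\qquad \varphi_n^*=\frac{\varphi_{n-1}^*-\alpha_nz\varphi_{n-1}}{\sqrt{1-\alpha_n^2}}, \label{szego}\\
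\sum_{n<N}\varphi_n(z_1)\varphi_n(z_2)=\frac{\varphi_N(z_1)\varphi_N(z_2)-\varphi_N^*(z_1)\varphi_N^*(z_2)}{z_1z_2-1}. \label{cd}
\end{gather}
In particular, $\varphi_n(1)=\sqrt{h_n}$. Put $\varphi_n[x]=\sum_j\varphi_{n,j}x(j+1)$. The variables $\varphi_n[\epsilon]$ are the normalized innovations, so $J_N(x_1,x_2)=\sum_{n<N}\varphi_n[x_1]\varphi_n[x_2]$.

For $z=e^{2s}$, define $A_n(s)$ and $B_n(s)$ by
\begin{equation}
e^{-ns}\varphi_n=\sqrt{h_n}A_n+B_n/\sqrt{h_n},\qquad e^{-ns}\varphi_n^*=\sqrt{h_n}A_n-B_n/\sqrt{h_n}. \label{AB}
\end{equation}
Adding and subtracting the equations \eqref{szego}, we find that $\bo Y_n=(A_n,B_n)'$ satisfies
\begin{equation}
\bo Y_{n+1}=\bo T_n\bo Y_n,\qquad \bo T_n=\begin{bmatrix}\cosh s&h_n^{-1}\sinh s\\ h_n\sinh s&\cosh s\end{bmatrix},\qquad \bo Y_0=\begin{bmatrix}1\\0\end{bmatrix}. \label{transfer}
\end{equation}
Let $t_0=(N+1)/2$ and $x_s(t)=e^{2s(t-t_0)}$. Then \eqref{cd} becomes
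\begin{equation}
J_N(x_{s_1},x_{s_2})=\frac{A_N(s_1)B_N(s_2)+B_N(s_1)A_N(s_2)}{\sinh(s_1+s_2)}. \label{kernel}
\end{equation}

Put $I_n=\sum_{j<n}h_j$. By \eqref{transfer}, $A_n=1+A_n^{(2)}s^2+\cdots$ is even and $B_n=I_ns+B_n^{(3)}s^3+\cdots$ is odd, with
\[
A_{n+1}^{(2)}=A_n^{(2)}+\tfrac12+I_n/h_n,\qquad B_{n+1}^{(3)}=B_n^{(3)}+\tfrac12I_n+h_n\big(A_n^{(2)}+\tfrac16\big).
\]
Expanding \eqref{kernel} gives $J_N(1)=I_N$, $J_N(1,t-t_0)=0$ and $4J_N(t-t_0)=A_N^{(2)}I_N-B_N^{(3)}-I_N/3$. The last expression vanishes at $N=0$ and increases by $I_NI_{N+1}/h_N$ from $N$ to $N+1$. Therefore
\begin{equation}
\frac1{V_{0,0}}=I_N\quad(P=0),\qquad\qquad \frac4{V_{1,1}}=\sum_{n<N}\frac{I_nI_{n+1}}{h_n}\quad(P=1). \label{two}
\end{equation}
The first of these is the classical formula of \cite{GS}.

\subsection{Necessity}
Clearly (i) implies (ii). Assume (ii), let $a$ be the constant $k_0$ for $P=0$, and rescale the error so that $a=1$. By \eqref{two}, $I_N=N+2\delta+o(1)$ for some $\delta$. This is the first limit in \eqref{cond}, and it forces $h_n\to1$. It also gives
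\[
\sum_{n<N}I_nI_{n+1}=\frac{N^3}3+2\delta N^2+o(N^2),\qquad \sum_{n<N}I_nI_{n+1}h_n=\frac{I_N^3-\sum_{n<N}h_n^3}3=\frac{N^3}3+2\delta N^2+o(N^2).
\]
By (ii), the sum in \eqref{two} equals $N^3/3+kN^2+o(N^2)$ for some $k$. Its leading coefficient is $1/3$ because $h_n\to1$. Combining the three sums,
\[
\sum_{n<N}\frac{I_nI_{n+1}}{h_n}(h_n-1)^2=(k-2\delta)N^2+o(N^2).
\]
The terms are nonnegative and $I_nI_{n+1}/h_n\sim n^2$. So the second limit in \eqref{cond} exists, with $\lambda=k-2\delta$.

\subsection{Sufficiency}
Assume (iii), again with $a=1$. Then $h_n\to1$ and $U_n=I_n-n-2\delta\to0$. Summation by parts in \eqref{cond} gives
\begin{equation}
\sum_{n<m}\frac{n(h_n-1)^2}{h_n}=2\lambda m+o(m). \label{dens}
\end{equation}
Take $s=\zeta/N$ with complex $|\zeta|\le1$. The estimates below are uniform in $\zeta$ and in $0\le m\le N$.

We compare $\bo Y_n$ with $\tilde{\bo Y}_n=(\cosh sI_n,\sinh sI_n)'$. By the addition formulas,
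\[
\bo T_n\tilde{\bo Y}_n-\tilde{\bo Y}_{n+1}=s\left[\frac{(h_n-1)^2}{h_n}-2(h_n-1)\right]\sinh(sI_n)\begin{bmatrix}1\\0\end{bmatrix}+O\Big(\frac{|h_n-1|}{N^2}+\frac1{N^3}\Big).
\]
The remainders sum to $o(1/N)$. Since $h_n-1=U_{n+1}-U_n$ and $I_0=0$, summation by parts gives
\[
\sum_{n<m}(h_n-1)\sinh(sI_n)=O\Big(\frac{m|U_m|}N+\frac1N\sum_{n\le N}|U_n|\Big)=o(1).
\]
For the quadratic term, write $\sinh(sI_n)=r\cdot r^{-1}\sinh(\zeta r)+O(1/N)$ with $r=n/N$. The function $r^{-1}\sinh(\zeta r)$ has a bounded derivative on $[0,1]$, so \eqref{dens} yields
\begin{equation}
N\sum_{n<m}(\bo T_n\tilde{\bo Y}_n-\tilde{\bo Y}_{n+1})=2\lambda\zeta\int_0^{m/N}\frac{\sinh\zeta r}r\ud r\begin{bmatrix}1\\0\end{bmatrix}+o(1). \label{defect}
\end{equation}

Let $\bo Z_m=N(\bo Y_m-\tilde{\bo Y}_m)$. It equals $\sum_{n<m}(\bo T_n-\bo I)\bo Z_n$ plus the left side of \eqref{defect}. Let $\bo Z(r)$ solve
\[
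\frac{\mathrm d\bo Z}{\mathrm dr}=\zeta\bo S\bo Z+2\lambda\zeta\frac{\sinh\zeta r}r\begin{bmatrix}1\\0\end{bmatrix},\qquad \bo Z(0)=0,\qquad \bo S=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
Since $\sum_{n<N}\|\bo T_n-\bo I-s\bo S\|=o(1)$, the sequence $\bo Z(m/N)$ satisfies the same summed equation as $\bo Z_m$, up to $o(1)$. As $\|\bo T_n-\bo I\|=O(1/N)$, the discrete Gronwall inequality gives $\bo Z_m=\bo Z(m/N)+o(1)$. In particular,
\begin{gather}
\bo Y_m=(\cosh ms,\sinh ms)'+O(1/N), \label{rough}\\
\bo Y_N=\tilde{\bo Y}_N+\frac{2\lambda\zeta}N\int_0^1\begin{bmatrix}\cosh\zeta(1-r)\\ \sinh\zeta(1-r)\end{bmatrix}\frac{\sinh\zeta r}r\ud r+o(1/N). \label{fine}
\end{gather}

Insert \eqref{fine} into \eqref{kernel} with $s_1=u/(2N)$ and $s_2=v/(2N)$. We take $|u|=2$ and $|v|=1$, so that $|u+v|\ge1$. After multiplication by $e^{(u+v)t_0/N}$, the result is
\begin{equation}
J_N(e^{ut/N},e^{vt/N})=\int_{1/2-\delta}^{N+1/2+\delta}e^{(u+v)t/N}\ud t+\lambda\,\frac{uR(u,v)+vR(v,u)}{2(u+v)}+o(1), \label{gen}
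\end{equation}
uniformly on these circles, where
\[
R(u,v)=\int_0^1(e^{ur}-1)(e^{v+u(1-r)}-1)\frac{\mathrm dr}r=e^v\sum_{k\ge1}\frac{\chi_ku^k}{k!}-\sum_{k\ge1}\frac{u^k}{k\,k!}.
\]

The function $uR(u,v)+vR(v,u)$ is symmetric. Its coefficient of $u^kv^l/(k!\,l!)$ is $k\chi_{k-1}+l\chi_{l-1}$ if $k,l\ge1$. It is $k\chi_{k-1}-k/(k-1)$ if $l=0$ and $k\ge2$, and it is zero if $k+l\le1$. Using $k\chi_k-1=k\chi_{k-1}$ for $k\ge1$, one checks that in each case it equals $2(k\Omega_{k-1,l}+l\Omega_{k,l-1})$. So the fraction in \eqref{gen} is the entire function $\sum_{k,l}\Omega_{k,l}u^kv^l/(k!\,l!)$.

Cauchy's formula on the two circles now gives \eqref{window}, and hence \eqref{Jgen}. Inverting with the help of \eqref{hilb} gives \eqref{Vgen}, which implies (i).

Finally, $L_{0,0}=L_{1,1}=1$, $M_{0,0}=0$ and $M_{1,1}=1$. If \eqref{kvp} holds, then so does (ii), and comparison of these two cases in \eqref{kvp} and \eqref{Vgen} gives $\lambda=0$. Conversely, if $\lambda=0$, then \eqref{Vgen} is \eqref{kvp} with $(\xi_0,\xi_1,\xi_2)=(1,\delta_+,\delta_-)/a$.

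\section{Proof of Proposition 5}
\subsection{Part (a)}
Rescale so that $a=1$, and define $\delta$ by \eqref{delay}. Let $D$ be the outer function in the Hardy space $H^2$ with $|D|^2=F$ and $D(0)>0$. Its Taylor coefficients are real.

\emph{1) The spectral factor.} For $0<r<1$, the Poisson formula gives
\[
\frac{\log D(r)}{1-r}=\frac{1+r}2\int\frac{\log F}{|1-rz|^2}\dm,\qquad \int\frac{|1-D|^2}{|1-rz|^2}\dm=\int\frac{F-1}{|1-rz|^2}\dm+\frac{2(1-D(r))}{1-r^2}.
\]
Since $|1-rz|^2\ge r|1-z|^2$, condition \eqref{dini} permits dominated convergence as $r\uparrow1$. The first quantity tends to $-\delta$, and so the second stays bounded. Therefore
\[
\Theta(z)=\frac{1-D(z)}{1-z}=\sum_{k\ge0}t_kz^k
\]
belongs to $H^2$, and $\Theta(r)\to\delta$. Let $E_N=1+z+\cdots+z^{N-1}$. Taking squared norms in $E_ND=E_N-(1-z^N)\Theta$ gives
\[
2\sum_{k<N}t_k=\int|1-z^N|^2\left(|\Theta|^2-\frac{F-1}{|1-z|^2}\right)\dm .
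\]
The right side converges by the Riemann--Lebesgue lemma. By Abel's theorem, $\sum_kt_k=\delta$.

\emph{2) The second limit in \eqref{cond}.} By Beurling's theorem and the Wold--Kolmogorov decomposition \cite{Nik}, the map $q\mapsto(qD,q)$ extends to an isometry from the closure of the polynomials in $L^2(\mu)$ onto $H^2\oplus L^2(\mu_s)$. We identify the two spaces. All inner products below are real, by symmetry. Put $\eta=(\Theta,-1/(1-z))$ and $\iota=(1,0)$. Then
\begin{equation}
\iota=1+(1-z)\eta, \label{bn}
\end{equation}
which is a form of the Beveridge--Nelson decomposition.

Let $\psi_k=\langle z^k,\eta\rangle$ for $k\ge0$. For $k\ge1$, $\langle z^k,\iota\rangle=0$ gives $\psi_{k-1}-\psi_k=r_k$. Also, $\|1+\eta\|^2=\|\iota+z\eta\|^2=1+\|\eta\|^2$ gives $r_0+2\psi_0=1$. Define $\psi_{-1-k}=1-\psi_k$ for $k\ge0$. Then $\psi_{k-1}-\psi_k=r_k$ for every integer $k$. The linear functional defined by $\Psi(z^k)=\psi_k$ thus satisfies, for every Laurent polynomial $q$,
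\[
\Psi\big((z^{-1}-1)q\big)=\int q\ud\mu,\qquad \Psi(q)+\Psi\big(z^{-1}q(1/z)\big)=q(1).
\]
For $q=\varphi_n(z)\varphi_n(1/z)$, these relations give $\Psi(q)=(h_n-1)/2$. On the other hand, $\varphi_n(1/z)=\varphi_n(1)+(z^{-1}-1)\tilde q(1/z)$ with $\deg\tilde q<n$, and $\tilde q$ is orthogonal to $\varphi_n$. So $\Psi(q)=\varphi_n(1)\Psi(\varphi_n)$, that is,
\begin{equation}
2\sqrt{h_n}\,\langle\varphi_n,\eta\rangle=h_n-1. \label{coef}
\end{equation}
Bessel's inequality gives $\sum_n(h_n-1)^2/h_n\le4\|\eta\|^2$. Hence $h_n\to1$ and $\sum_n(h_n-1)^2<\infty$. Kronecker's lemma then gives $\lambda=0$.

\emph{3) The first limit in \eqref{cond}.} Let $k_N=\sum_{n<N}\varphi_n(1)\varphi_n$. Then $\|k_N\|^2=I_N$, and $\langle q,k_N\rangle=q(1)$ for $\deg q<N$. By \eqref{coef}, $2\langle k_N,\eta\rangle=I_N-N$. Using \eqref{bn}, set
\begin{equation}
f_N=k_N-E_N\iota=k_N-E_N-(1-z^N)\eta. \label{fN}
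\end{equation}
The vector $E_N\iota$ has squared norm $N$ and is orthogonal to $z^N\eta$. Hence
\[
\|f_N\|^2=I_N+N-2\left[N+\frac{I_N-N}2-\langle k_N,z^N\eta\rangle\right]=2\langle f_N,z^N\eta\rangle,
\]
so $\|f_N\|\le2\|\eta\|$. For fixed $j\ge0$ and $N>j$, we have $\langle f_N,z^j\rangle=t_{N-j-1}\to0$. Thus $f_N\to0$ weakly, and
\[
I_N-N=2\langle k_N,\eta\rangle=2\sum_{k<N}t_k+2\langle f_N,\eta\rangle\longrightarrow2\delta .
\]

\subsection{Part (b)}
Let $h_n=1+2\sqrt\lambda\,n^{-1/2}\sin(n^{3/5})$ for $n>16\lambda$, and $h_n=1$ otherwise. Put $\alpha_n=(h_{n-1}-h_n)/(h_{n-1}+h_n)$. Every sequence in $(-1,1)$ is the partial autocorrelation sequence of a stationary process (Verblunsky's theorem \cite[Sec.~1.7]{Sim}), so some process has these $h_n$.

Van der Corput's second derivative test \cite[Thm.~5.9]{Tit} gives, for fixed real $c\ne0$,
\begin{equation}
\sum_{m<n\le m_1}e^{icn^{3/5}}z^n=O(m^{7/10}),\qquad\text{uniformly in }m_1\le2m\text{ and }|z|=1. \label{vdc}
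\end{equation}
The series $\sum_n(h_n-1)$ converges. Indeed, $\int_1^\infty t^{-1/2}\sin(t^{3/5})\ud t$ converges, and the midpoint rule has summable errors $O(n^{-13/10})$. By \eqref{vdc} with $c=2$, the second limit in \eqref{cond} is $\lambda$. So \eqref{cond} holds with $a=1$.

It remains to identify the spectrum. We have $\alpha_n=-\frac35\sqrt\lambda\,n^{-9/10}\cos(n^{3/5})+O(n^{-13/10})$. By \eqref{vdc} and summation by parts on dyadic blocks, $\sum_{j\ge n}\alpha_jz^j=O(n^{-1/5})$ uniformly on the circle. The functions $\vartheta_n=z^{1-n}\varphi_{n-1}/\varphi_{n-1}^*$ have modulus one there, and \eqref{szego} gives
\[
\vartheta_{n+1}-\vartheta_n=O(|\alpha_n|),\qquad \frac{\varphi_n^*}{\varphi_{n-1}^*}=\frac{1-\alpha_nz^n\vartheta_n}{\sqrt{1-\alpha_n^2}}.
\]
Since $\sum_nn^{-1/5}|\alpha_n|<\infty$, summation by parts shows that $\sum_n\alpha_nz^n\vartheta_n$ converges uniformly. As $\sum_n\alpha_n^2<\infty$, the polynomials $\varphi_n^*$ converge uniformly on the circle to a continuous function without zeros. Finally, $|\varphi_n^*|^{-2}\dm\to\mathrm d\mu$ weakly (Bernstein--Szeg\H{o} approximation \cite[Sec.~1.7]{Sim}). So $\mu$ has a continuous, strictly positive density.

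\section{Proof of Proposition 6}
We first show that, if $\bo b_N(1)\to\bo b$, then
\begin{equation}
\bo b_N\big(q(t/N)\big)\to q(0)\,\bo b\qquad\text{for every polynomial }q. \label{bq}
\end{equation}
It suffices to take $\xi$ scalar and $a=1$. The numbers $g_n=\Cov(\xi,\varphi_n[\epsilon])$ are square summable, and $b_N(x)=\sum_{n<N}g_n\varphi_n[x]$. By \eqref{AB} and \eqref{rough}, for $|u|\le2$ and $n<N$,
\[
\varphi_n[e^{ut/N}]=\sqrt{h_n}\,e^{un/N}+O\Big(\frac{1+n|h_n-1|}N\Big).
\]
By \eqref{cond}, these error bounds, for $n<N$, form sequences that are bounded in $\ell^2$ and tend to zero in each coordinate. Their inner product with $(|g_n|)$ therefore tends to zero. Since $\sum_ng_n\sqrt{h_n}$ converges to $b$, summation by parts gives $b_N(e^{ut/N})\to b$ uniformly in $|u|\le2$. Cauchy's formula proves \eqref{bq}.

\emph{Part (a).} By the Woodbury formula, the information after conditioning is $J_N(x)+\bo b_N(x)'\bo C_N^{-1}\bo b_N(x)$. For $x=q(t/N)$, \eqref{bq} shows that the added term is $q(0)^2\,\bo b'\bo C^{-1}\bo b+o(1)$. This changes only the coefficient of $\bo f\bo f'$ in \eqref{Jgen}, by the stated amount.

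\emph{Part (b).} Let $\tilde x(t)=x(t+1)-x(t)$ and $\beta_*=x(1)-b_{N-1}(\tilde x)$. Replace the data by $z_1$ and the $N-1$ successive differences. The information becomes
\[
J_{N-1}(\tilde x)+\beta_*^2/C_{N-1},
\]
where $J_{N-1}$ refers to the stationary process $\epsilon_n$. The FIM is thus block diagonal in the coordinates $(\beta_*,\tilde x)$, and the coefficients $\beta_p$ with $p\ge1$ depend only on $\tilde x$.

Write $\mathrm dx/\mathrm dt=q(t/N)$. As polynomials in $t/N$, $\tilde x(t)$ and $q((t+\frac12)/N)$ have coefficients that differ by $O(N^{-2})$. By \eqref{window},
\[
aJ_{N-1}(\tilde x)=\int_{1-\delta}^{N+\delta}q(t/N)^2\ud t+\lambda\,\bo q'\bo\Omega\bo q+o(1).
\]
This is \eqref{Jgen} for the polynomial $\mathrm dx/\mathrm dt$ of degree $P-1$, with $\delta_+=\delta$ and $\delta_-=\delta-1$. Its coefficient of $t^{p-1}$ is $p\beta_p$, which gives the formula for $p\ge1$.

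Next, $\beta_0=\beta_*+[b_{N-1}(\tilde x)-\tilde x(0)]$. For $P=0$ the bracket vanishes. For $P\ge1$, by \eqref{bq}, it is a linear functional of $q$ that converges to $(b-1)q(0)$. Its CRB is therefore $a(1-b)^2K_{P-1,0}/N+o(1/N)$, and $K_{P-1,0}=P^2$. Adding the bound $C_{N-1}$ for $\beta_*$ gives $V_{0,0}$.

\emph{Part (c).} Take $\xi$ scalar and $a=1$. In the space of Appendix C, identify $\epsilon_n$ with $z^{n-1}$, and let $\hat\xi$ be the projection of $\xi$ onto that space. By \eqref{fN} and the weak convergence of $f_N$,
\[
b_N(1)=\langle k_N,\hat\xi\rangle=\sum_{n=1}^N\Cov(\xi,\epsilon_n)+\langle\eta,\hat\xi\rangle-\langle z^N\eta,\hat\xi\rangle+o(1).
\]
The covariances tend to zero, so $\langle z^Nq,\hat\xi\rangle\to0$ for every polynomial $q$. By density, the same holds with $\eta$ in place of $q$. Hence $b_N(1)$ converges.

\begin{thebibliography}{99}
\bibitem{KVP} S. Kar, P. K. Varshney, and M. Palaniswami, ``Cram\'er-Rao bounds for polynomial signal estimation using sensors with AR(1) drift,'' \emph{IEEE Trans. Signal Process.}, vol. 60, no. 10, 2012; arXiv:1205.6903.
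\bibitem{GR} U. Grenander and M. Rosenblatt, \emph{Statistical Analysis of Stationary Time Series}. Wiley, 1957.
\bibitem{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. Univ. of California Press, 1958.
\bibitem{Gin} M. S. Ginovyan, ``Asymptotic behavior of the variance of the BLUE for the mean of stationary processes,'' arXiv:2604.17705, 2026.
\bibitem{MNT} A. M\'at\'e, P. Nevai, and V. Totik, ``Szeg\H{o}'s extremum problem on the unit circle,'' \emph{Ann. of Math.}, vol. 134, 1991.
\bibitem{Bes} R. V. Bessonov, ``Entropy function and orthogonal polynomials,'' arXiv:2104.11196, 2021.
\bibitem{ELW} B. Eichinger, M. Luki\'c, and H. Woracek, ``Necessary and sufficient conditions for universality limits,'' arXiv:2409.18045, 2024.
\bibitem{FLT} P. J. Forrester, S.-H. Li, and A. K. Trinh, ``Asymptotic correlations with corrections for the circular Jacobi $\beta$-ensemble,'' arXiv:2008.13124, 2020.
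\bibitem{And} J. And\v{e}l, ``The efficiency of estimates in stationary autoregressive series,'' \emph{Aplikace matematiky}, vol. 15, pp. 18--30, 1970.
\bibitem{Fis} G. S. Fishman, ``Estimation of the mean of a wide-sense stationary autoregressive sequence,'' RAND paper P-4358, 1970.
\bibitem{Gal} R. F. Galbraith and J. I. Galbraith, ``On the inverses of some patterned matrices arising in the theory of stationary time series,'' \emph{J. Appl. Probab.}, vol. 11, 1974.
\bibitem{CW} E. Canjels and M. W. Watson, ``Estimating deterministic trends in the presence of serially correlated errors,'' \emph{Rev. Econ. Stat.}, vol. 79, 1997.
\bibitem{Ans} C. F. Ansley, ``An algorithm for the exact likelihood of a mixed autoregressive-moving average process,'' \emph{Biometrika}, vol. 66, 1979.
\bibitem{DG} P. Delsarte and Y. Genin, ``The split Levinson algorithm,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol. 34, 1986.
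\bibitem{BN} S. Beveridge and C. R. Nelson, ``A new approach to decomposition of economic time series into permanent and transitory components with particular attention to measurement of the `business cycle','' \emph{J. Monetary Econ.}, vol. 7, 1981.
\bibitem{PP} S. Peleg and B. Porat, ``The Cram\'er-Rao lower bound for signals with constant amplitude and polynomial phase,'' \emph{IEEE Trans. Signal Process.}, vol. 39, 1991.
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc., 1975.
\bibitem{Sim} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. Amer. Math. Soc., 2005.
\bibitem{Nik} N. K. Nikolski, \emph{Operators, Functions, and Systems: An Easy Reading}, vol. 1. Amer. Math. Soc., 2002.
\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed. Oxford Univ. Press, 1986.
\end{thebibliography}
\end{document}
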